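\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\def\huz{H^1_0(\Omega)}
\def\into{\int_{\Omega}}
\def\vare{\varepsilon}
\def\rn{\mathbb{R}^{N}}
\def\cS{\mathcal{S}^{+}}
\def\oh{\overline{h}}

\begin{document}

\title{Singular elliptic problems with measure data:\\ existence and a characterization of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the homogeneous Dirichlet problem for
$$-\operatorname{div}(A(x)\nabla u)=h(u)\mu\ \ \text{in }\Omega,$$
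where $\Omega$ is any bounded domain, $A$ is bounded, measurable and elliptic, $\mu$ is a locally finite measure, and $h$ may blow up at zero at any rate. We give an existence criterion, and we determine exactly the functions $h$ for which uniqueness holds for every datum. The answer does not depend on $\Omega$ or $A$, and it allows $h$ to be non-monotone. It is strictly stronger than the Brezis--Oswald condition: for $h(s)$ comparable to $s^{-\gamma}$ and data in $L^m$, the latter gives uniqueness if $1<\gamma<3-\frac2m$, and it does not if $\gamma>3-\frac2m$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\rn$, $N\ge2$, be a bounded domain. The prototype of the problems treated in this paper is
\begin{equation}\label{model}
\begin{cases}
-\Delta u= f u^{-\gamma} & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
with $\gamma>0$ and $f\ge0$. Its classical theory goes back to \cite{stu,crt}. Lazer and McKenna \cite{lm} found that, for smooth positive data, the energy of the solution is infinite exactly when $\gamma\ge3$. Integrable data were treated in \cite{bo} and measures in \cite{do}; a recent account is \cite{survey}.

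\medskip

Let us turn to the general problem
\begin{equation}\label{pb}
\begin{cases}
Lu:=-\operatorname{div}(A(x)\nabla u)= h(u)\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
Oliva and Petitta \cite[Theorems 2.3 and 2.4]{op} consider a smooth $\Omega$, a Lipschitz matrix $A$, a bounded measure $\mu$, and a continuous $h$ with a finite limit at infinity and $h(s)\le Ks^{-\gamma}$ near zero. They prove that a distributional solution exists, and that it is unique if $h$ is nonincreasing. Rougher operators are covered in \cite{ddo,gmm,kl,hara}. In particular, Klimsiak \cite{kl} treats symmetric Dirichlet forms, diffuse measures with finite potential and $h$ comparable to $s^{-\gamma}$, and Hara \cite{hara} obtains continuous solutions for nonincreasing $h$ of arbitrary growth. In all these papers uniqueness for \eqref{pb} rests on the monotonicity of $h$.

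Without monotonicity, the standard assumption is that of Brezis and Oswald \cite{bros}, namely that $h(s)/s$ is strictly decreasing. Durastanti and Oliva \cite{duo} showed that it gives uniqueness for singular problems within the class of finite energy solutions. More is known for the powers $s^q$ with $0<q<1$. Brezis and Kamin \cite{bk} treated bounded solutions in $\rn$, and Verbitsky \cite{ver} treated all solutions when the Green function is quasi-metrically modifiable, as for the Laplacian in a uniform domain; see also \cite{shs}.

\medskip

The main purpose of this paper is to find the exact condition on $h$. We work in an arbitrary bounded domain, with a measurable and possibly nonsymmetric matrix, a locally finite measure that may have a concentrated part, and no upper bound on $h$ near zero. In this setting we prove the following.
\begin{itemize}
\item Problem \eqref{pb} has at most one solution for every $\mu$ \emph{if and only if} $h$ satisfies three scalar conditions: the Brezis--Oswald one, one at infinity and one at zero (Theorem \ref{uni}). Under a mild extra assumption the last one is the divergence of an explicit integral (Theorem \ref{test}).
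\item A solution exists under a condition on $\mu$ that holds for all bounded measures. It is also necessary if $h$ has a positive limit at infinity or is eventually nonincreasing (Theorem \ref{exi}).
\item The Brezis--Oswald condition alone is not enough, even for classical solutions in a ball. For $L^m$ data it stops being sufficient at $\gamma=3-\frac2m$ (Theorem \ref{threshold}), which is the finite energy threshold for \eqref{model} found in \cite{op}.
\end{itemize}

The main tool is a Kato type lemma in which $(u-v)^+$, used in \cite{bp,op,kl}, is replaced by the convex function $((u^\kappa-v^\kappa)^+)^{1/\kappa}$. Powers of solutions were used in sublinear problems in \cite{bk}, and functions of the quotient of two solutions were used for pointwise estimates in \cite{gv}. We combine this lemma with a polygonal construction in the plane, which produces either a barrier or two different solutions.

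\medskip

The paper is organized as follows. Section \ref{sec2} contains the assumptions, the main statements and the preliminary tools. Section \ref{sec3} concerns finite energy solutions and the limits of the Brezis--Oswald condition. The main theorems are proved in Section \ref{sec4}, and Section \ref{sec5} contains consequences and open questions. Two auxiliary proofs are given in the Appendix.

\subsection{Notations and auxiliary functions}

We set $T_k(s)=\min(s,k)$, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_\vare=\{\delta<\vare\}$. A \emph{measure} is a nonnegative, locally finite Borel measure on $\Omega$. It splits as $\mu=\mu_d+\mu_c$, where $\mu_d$ is diffuse (it vanishes on sets of zero $2$-capacity) and $\mu_c$ is carried by a set of zero capacity. We write q.e.\ for ``outside a set of zero capacity'', and we always use quasi-continuous representatives. The derivative of a concave function is its right derivative.

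For $0<\kappa<\frac12$ and $a,b>0$ we define
$$\Theta(a,b)=\big((a^\kappa-b^\kappa)^+\big)^{1/\kappa}.$$
The function $t\mapsto\Theta(t,1)$ has derivative $((1-t^{-\kappa})^+)^{1/\kappa-1}$, which is $C^1$ and nondecreasing. Since $\Theta(a,b)=b\,\Theta(a/b,1)$, the function $\Theta$ is $C^2$ and convex. Moreover $0\le\Theta(a,b)\le a$ and
\begin{equation}\label{theta}
\Theta_a=\Theta^{1-\kappa}a^{\kappa-1}\in[0,1],\qquad \Theta_b=-\Theta^{1-\kappa}b^{\kappa-1}\le0,\qquad \Theta_a+\Theta_b\le0 .
\end{equation}

\section{Setting of the problem and preliminary tools}\label{sec2}

\subsection{Assumptions and main results}

Throughout the paper $\Omega$ is a bounded domain and $A$ is a measurable matrix with
$$A(x)\xi\cdot\xi\ge\alpha|\xi|^2,\qquad |A(x)|\le\beta,$$
for some $\alpha,\beta>0$. The function $h:(0,\infty)\to(0,\infty)$ is continuous and satisfies
\begin{equation}\label{h0}
\liminf_{s\to0^+}h(s)>0,\qquad h(\infty):=\lim_{s\to\infty}h(s)<\infty .
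\end{equation}
As in \cite{op}, the datum $\mu$ is a measure with $\mu_d\not\equiv0$. We put
$$H(s)=\frac{h(s)}{s},\qquad \oh(s)=\sup_{t\ge s}h(t).$$
Let $G$ be the Green function of $L$ in $\Omega$, and let $G\nu(x)=\into G(x,x')\,d\nu(x')$. We call $G\nu$ a \emph{potential} if it is not identically infinite.

\begin{defin}\label{def}
A \emph{solution} to \eqref{pb} is a positive potential $u$ such that
$$u=G\big(h(u)\mu_d+h(\infty)\mu_c\big).$$
\end{defin}

This definition makes sense with no regularity of $\Omega$ or $A$. In the regular case it gives the same solutions as \cite[Definition 2.1]{op}, as we check in the Appendix.

\begin{proposition}\label{equiv}
Let $\partial\Omega$ be smooth and $A$ Lipschitz continuous. Then $G\nu\not\equiv\infty$ if and only if $\into\delta\,d\nu<\infty$. Moreover, the solutions to \eqref{pb} are exactly the positive functions $u\in L^1(\Omega)\cap W^{1,1}_{loc}(\Omega)$ such that $h(u)\in L^1_{loc}(\Omega,\mu_d)$, $Lu=h(u)\mu_d+h(\infty)\mu_c$ in the sense of distributions, and $\frac1\vare\int_{\Omega_\vare}u\to0$ as $\vare\to0$.
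\end{proposition}

\begin{theorem}\label{exi}
Suppose that there is a potential $w$, possibly zero, such that
\begin{equation}\label{comp}
G\big(\oh(1+w)\mu_d+h(\infty)\mu_c\big)\not\equiv\infty .
\end{equation}
Then \eqref{pb} has a solution. This is the case if $G\mu\not\equiv\infty$, and so if $\mu$ is bounded. If $\oh\le Ch$ on $[1,\infty)$, for instance if $h(\infty)>0$ or $h$ is eventually nonincreasing, then the existence of such a $w$ is also necessary.
\end{theorem}

Condition \eqref{comp} is an infinite energy analogue of the compatibility condition of \cite{sz}. To state the uniqueness theorem we need one more notion. A \emph{chain} is a pair of positive sequences $a_k,b_k\to0$, with $b_k$ strictly decreasing, such that
\begin{equation}\label{chain}
a_1>b_1\qquad\text{and}\qquad \frac{a_k-a_{k+1}}{h(a_k)}\le\frac{b_k-b_{k+1}}{h(b_k)}\quad\text{for all }k\ge1 .
\end{equation}
The absence of chains is a comparison principle for the implicit Euler scheme of $s'=h(s)$, $s(0)=0$, with steps accumulating at the initial time.

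\begin{theorem}\label{uni}
Fix $\Omega$ and $A$. Problem \eqref{pb} has at most one solution for every measure $\mu$ if and only if the following three conditions hold:
\begin{itemize}
\item[\rm(H1)] $h(s)/s$ is strictly decreasing;
\item[\rm(H2)] $\displaystyle\limsup_{s\to\infty}\frac{h(ts)}{h(s)}<t$ for every $t>1$;
\item[\rm(H3)] there is no chain.
\end{itemize}
If {\rm(H2)} holds and {\rm(H1)} or {\rm(H3)} fails, then there are two solutions for some diffuse $\mu$ with bounded potential.
\end{theorem}

Note that (H2) is automatic if $h(\infty)>0$ or if $h$ is eventually nonincreasing. Condition (H3) can usually be decided by an integral.

\begin{theorem}\label{test}
Assume {\rm(H1)}, and suppose that
\begin{equation}\label{index}
\limsup_{s\to0^+}\frac{h(\lambda s)}{h(s)}<\lambda\quad\text{for some }\lambda>1,
\end{equation}
as happens if $h$ is comparable near zero to a nonincreasing function. Then {\rm(H3)} is equivalent to
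\begin{equation}\label{integral}
\int_0^1 \min_{s\le\sigma\le1}\Big\{\sigma\Big(t-\frac{h(t\sigma)}{h(\sigma)}\Big)\Big\}\,\frac{ds}{s^2}=\infty\qquad\text{for every }t>1 .
\end{equation}
\end{theorem}

\subsection{The linear case and a Kato type lemma}

The words harmonic and superharmonic refer to $L$, and $\cS$ denotes the set of nonnegative superharmonic functions in $\Omega$. We use Harnack's inequality and the following standard facts; see \cite{hh}, \cite[Chapters 7 and 10]{hkm}, \cite{km,tw} and, for (P3), \cite[Section 3]{hara}.

\begin{itemize}
\item[(P1)] $\cS$ is a convex cone, stable under minima and under increasing limits that are not identically infinite. Its elements are lower semicontinuous, quasi-continuous, finite q.e., and either positive or identically zero. If two of them are ordered a.e., they are ordered everywhere. If $u\in\cS$, then $u\in W^{1,1}_{loc}(\Omega)$ and $Lu$ is a measure. If $u_j\uparrow u$ in $\cS$, then $Lu_j\to Lu$ vaguely.
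\item[(P2)] A potential $G\nu$ belongs to $\cS$ and $LG\nu=\nu$. Bounded measures have potentials. Every $u\in\cS$ equals $G(Lu)+\psi$, where $\psi\ge0$ is its greatest harmonic minorant. If $u\in\cS\cap\huz$, then $\psi=0$.
\item[(P3)] If $\nu$ is diffuse, there are increasing compact sets $K_j\subset\Omega$ such that $\nu(\Omega\setminus\bigcup_j K_j)=0$ and each $G(\chi_{K_j}\nu)$ is bounded.
\item[(P4)] A bounded $u\in\cS$ belongs to $H^1_{loc}(\Omega)$, the measure $Lu$ is diffuse, and $\into A\nabla u\cdot\nabla\zeta=\into\zeta\,d(Lu)$ for bounded $\zeta\in H^1(\Omega)$ with compact support. Conversely, a nonnegative $z\in H^1_{loc}(\Omega)$ with $Lz\ge0$ agrees q.e.\ with an element of $\cS$.
\end{itemize}

We begin with a form of the classical fact that concave increasing functions preserve superharmonicity.

\begin{lemma}\label{chainrule}
Let $\Phi\in C^2((0,\infty)^n)$ be nonnegative, concave and nondecreasing in each variable, and let $u_1,\dots,u_n\in\cS$ be positive. Then $\Phi(u_1,\dots,u_n)$ agrees q.e.\ with some $z\in\cS$, and
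$$Lz\ge\sum_{i=1}^n\partial_i\Phi(u_1,\dots,u_n)\,(Lu_i)_d .$$
If $n=1$, the assumption $\Phi\in C^2$ can be dropped.
\end{lemma}

\begin{proof}
Put $\nu_i=(Lu_i)_d$ and write $u_i=P_i+G\nu_i$ with $P_i\in\cS$. Let $\nu_i^j\uparrow\nu_i$ be the restrictions given by (P3), and set $u_i^j=T_j(P_i)+G\nu_i^j$. These functions are bounded, increase to $u_i$, and satisfy $Lu_i^j\ge\nu_i^j$. For large $j$ they are positive, hence locally bounded away from zero. Thus $z_j=\Phi(u^j)\in H^1_{loc}(\Omega)$, where $u^j=(u_1^j,\dots,u_n^j)$. For $0\le\zeta\in C_c^\infty(\Omega)$,
\begin{align*}
\into A\nabla z_j\cdot\nabla\zeta&=\sum_i\into A\nabla u_i^j\cdot\nabla\big(\partial_i\Phi(u^j)\zeta\big)-\into\zeta\sum_{i,l}\partial_{il}\Phi(u^j)\,A\nabla u_i^j\cdot\nabla u_l^j\\
&\ge\sum_i\into\partial_i\Phi(u^j)\zeta\,d\nu_i^j .
\end{align*}
Here we used (P4) and the fact that the Hessian of $\Phi$ is symmetric and negative semidefinite, so that only the symmetric part of $A$ enters the double sum. Hence $z_j\in\cS$, and $z_j$ increases q.e.\ to $\Phi(u_1,\dots,u_n)$. All the $u_l$ are finite $\nu_i$-a.e., so (P1) and Fatou's lemma give the inequality.

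If $n=1$ and $\Phi$ is not smooth, take a smooth probability density $\varrho$ supported in $(0,1)$. The functions $\Phi_j(s)=\int\Phi(e^{-r/j}s)\varrho(r)\,dr$ are smooth, concave and nondecreasing. They increase to $\Phi$ and satisfy $\Phi_j'\ge e^{-1/j}\Phi'$. It suffices to apply the first part to $\Phi_j$ and use (P1).
\end{proof}

The next lemma is the key to uniqueness. It requires no bound on the energy or on the quotient $u/z$.

\begin{lemma}\label{kato}
Let $0<\kappa<\frac12$, let $u$ be a positive potential and let $z\in\cS$ be positive. Assume that $(Lu)_c\le(Lz)_c$ and
\begin{equation}\label{katohyp}
u^{\kappa-1}(Lu)_d\le z^{\kappa-1}(Lz)_d\qquad\text{on }\{z<u<\infty\}.
\end{equation}
Then $u\le z$. In particular, \eqref{katohyp} holds if $(Lu)_d\le(Lz)_d$ on that set.
\end{lemma}

\begin{proof}
Put $\nu_1=(Lu)_d$, $\nu_2=(Lz)_d$ and $P=G((Lu)_c)$. By (P2), $u=P+\tilde u$ and $z=P+\tilde z$, where $\tilde u=G\nu_1$, $\tilde z\in\cS$ and $(L\tilde z)_d=\nu_2$. By \eqref{theta}, the function
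$$\Phi(r,a,b)=a-\Theta(r+a,r+b)$$
is concave and nondecreasing in each variable. It is nonnegative because $\Theta(r+a,r+b)\le\Theta(a,b)\le a$. We apply Lemma \ref{chainrule} to $(P+\vare,\tilde u+\vare,\tilde z+\vare)$ and then (P2). With $\Theta,\Theta_a,\Theta_b$ evaluated at $(u+2\vare,z+2\vare)$, we obtain
$$\tilde u+\vare-\Theta\ge G\big((1-\Theta_a)\nu_1-\Theta_b\,\nu_2\big)\quad\text{a.e. in }\Omega.$$
Both densities are nonnegative, so Fatou's lemma allows $\vare\to0$. By \eqref{theta} and \eqref{katohyp},
$$\tilde u-\Theta(u,z)\ge G\Big(\nu_1+\Theta(u,z)^{1-\kappa}\big(z^{\kappa-1}\nu_2-u^{\kappa-1}\nu_1\big)\Big)\ge G\nu_1=\tilde u .$$
Thus $\Theta(u,z)=0$ a.e., that is, $u\le z$.
\end{proof}

\subsection{Further tools}

The following observation will be used to check \eqref{katohyp}.

\begin{lemma}\label{power}
Assume {\rm(H1)}. Let $\lambda>1$ and let $I\subset(0,\infty)$ be an interval with $\sup_{s\in I}h(\lambda s)/h(s)<\lambda$. Then there is $\kappa\in(0,\frac12)$ such that
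$$a^{\kappa-1}h(a)\le b^{\kappa-1}h(b)\qquad\text{for all }a,b\in I\text{ with }a\ge\lambda b .$$
\end{lemma}

\begin{proof}
There is $\theta\in(0,1)$ with $H(\lambda s)\le\theta H(s)$ on $I$. Let $n\ge1$ be the integer part of $\log(a/b)/\log\lambda$, so that $n\ge\log(a/b)/(2\log\lambda)$. Then $H(a)\le H(\lambda^nb)\le\theta^nH(b)\le(a/b)^{-\kappa}H(b)$ whenever $\kappa\le\log(1/\theta)/(2\log\lambda)$.
\end{proof}

Next we define
$$E(a,b)=a-b\,\frac{h(a)}{h(b)}=a\Big(1-\frac{H(a)}{H(b)}\Big).$$
This is the value at zero of the line through $(b,a)$ with slope $h(a)/h(b)$. Under (H1), $E(a,b)$ is positive and strictly increasing in $a$ for $a>b$. If (H2) also holds, then by continuity
\begin{equation}\label{unif}
\sup_{s\ge s_0}\frac{h(ts)}{h(s)}<t\qquad\text{for all }t>1,\ s_0>0 .
\end{equation}

\begin{lemma}\label{dich}
Assume {\rm(H1)} and {\rm(H2)}, and let $\vare>0$. Then at least one of the following holds.
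\begin{itemize}
\item[\rm(a)] There is a continuous concave function $\varphi$ on $[0,\infty)$ such that $\varphi(0)>0$ and, for all $s>0$,
$$\varphi'(s)\ge1,\qquad\varphi'(s)h(s)\ge h(\varphi(s)),\qquad\varphi(s)\le(1+2\vare)s+\vare .$$
\item[\rm(b)] There is a chain for which the slopes $p_k=\frac{a_k-a_{k+1}}{b_k-b_{k+1}}$ are positive and strictly increasing, and the numbers $g_k=\frac{h(a_k)}{h(b_k)}$ satisfy $p_1=g_1$ and $p_k<g_k$ for $k\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct lines $\ell_k(s)=c_k+p_ks$, with $c_k>0$ and $p_k>1$, and decreasing points $b_k$, in such a way that
\begin{equation}\label{star}
c_k<E\big(\ell_k(s)+\vare s,\,s\big)
\end{equation}
holds at $s=b_k$. Set $b_0=1$ and $p_0=1+\vare$. By \eqref{unif} we can choose $c_0\in(0,\vare)$ so that \eqref{star} holds for $k=0$ and all $s\ge1$.

Suppose that $\ell_k$ and $b_k$ are given. If \eqref{star} holds on the whole of $(0,b_k]$, we stop. Otherwise let $b_{k+1}\in(0,b_k)$ be the largest point at which it becomes an equality, and put
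$$a_{k+1}=\ell_k(b_{k+1}),\qquad
c_{k+1}=\begin{cases}E(a_1,b_1)&\text{if }k=0,\\ E\big(a_{k+1}+\frac\vare2b_{k+1},\,b_{k+1}\big)&\text{if }k\ge1.\end{cases}$$
Let $\ell_{k+1}$ be the line through $(0,c_{k+1})$ and $(b_{k+1},a_{k+1})$. The monotonicity of $E$ gives
$$0<c_{k+1}<E(a_{k+1}+\vare b_{k+1},b_{k+1})=c_k .$$
Hence $p_{k+1}>p_k$, and \eqref{star} holds for the index $k+1$ at $s=b_{k+1}$.

If the construction never stops, then $b_k\to0$. Otherwise the decreasing sequences $a_k$ and $b_k$ would have limits $a>b>0$, and $\lim c_k$ would equal both $E(a+\vare b,b)$ and $E(a+\frac\vare2b,b)$, which is impossible.

Define $\ell=\ell_0$ on $[b_1,\infty)$ and $\ell=\ell_k$ on $[b_{k+1},b_k)$. If the construction stops, the last piece is continued down to zero. The function $\ell$ is concave and $\ell\le\ell_0$. By construction, $\varphi(s)=\ell(s)+\vare s$ satisfies $\varphi(s)-s\varphi'(s)\le E(\varphi(s),s)$, which means $\varphi'(s)h(s)\ge h(\varphi(s))$. So (a) holds if $\ell(0^+)>0$.

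If $\ell(0^+)=0$, the construction does not stop and $a_k\to0$. The slope of $\ell_k$ is $p_k=\frac{a_k-a_{k+1}}{b_k-b_{k+1}}$, and $b_k(g_k-p_k)=c_k-E(a_k,b_k)$. The last quantity is zero for $k=1$ and positive for $k\ge2$. Thus (b) holds.
\end{proof}

Finally, we transfer one-dimensional examples to $\Omega$. The next lemma is proved in the Appendix.

\begin{lemma}\label{martin}
There is a positive harmonic function $\rho$ in $\Omega$ such that $T_y(\rho)$ is a potential for every $y>0$.
\end{lemma}

Let $\{y_k\}\subset(0,\infty)$ be a finite or countable set with no accumulation point in $(0,\infty)$, and let $m_k>0$. A \emph{profile} for $(y_k,m_k)$ is a continuous function $U$ on $[0,\infty)$ with the following properties: it is positive on $(0,\infty)$, $U(0)=0$, $U'(\infty)=0$, it is affine between the points $y_k$, and its slope drops by $h(U(y_k))m_k$ at $y_k$.

\begin{lemma}\label{profile}
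If $(y_k,m_k)$ has two profiles that differ at $y_1$, then \eqref{pb} has two solutions for a diffuse measure $\mu$ with $G\mu\le\sum_k m_ky_k$.
\end{lemma}

\begin{proof}
The measure $\sigma_y=L\,T_y(\rho)$ is diffuse and nonzero, $G\sigma_y=T_y(\rho)$, and $\sigma_y$ is carried by $\{\rho=y\}$. A compact subset of $\Omega$ meets only finitely many of the sets $\{\rho=y_k\}$. Hence $\mu=\sum_km_k\sigma_{y_k}$ is locally finite, and $G\mu\le\sum_km_ky_k$. A profile satisfies $U=\sum_kh(U(y_k))m_kT_{y_k}$, so $u=U(\rho)$ satisfies $u=G(h(u)\mu)$. The two resulting solutions differ on the nonempty set $\{\rho=y_1\}$.
\end{proof}

\section{Finite energy solutions and the Brezis--Oswald condition}\label{sec3}

In this section $\Omega$ is the unit ball, $L=-\Delta$, and $\mu=f\in L^m(\Omega)$. We consider functions $h$ that satisfy (H1) and
\begin{equation}\label{comparable}
C^{-1}s^{-\gamma}\le h(s)\le Cs^{-\gamma}\qquad\text{for all }s>0 .
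\end{equation}

\begin{theorem}\label{threshold}
Let $\gamma>1$ and $1\le m\le\infty$.
\begin{itemize}
\item[\rm(i)] Let $\gamma<3-\frac2m$. For every $h$ satisfying {\rm(H1)} and \eqref{comparable}, and every $0\le f\in L^m(\Omega)$, problem \eqref{pb} has at most one solution, and this solution belongs to $\huz$.
\item[\rm(ii)] Let $\gamma>3-\frac2m$. There are a smooth $h$ satisfying {\rm(H1)}, {\rm(H2)} and \eqref{comparable}, and $0\le f\in L^m(\Omega)\cap C^\infty(\Omega)$, for which \eqref{pb} has a continuum of solutions in $C^\infty(\Omega)\cap C(\overline\Omega)$.
\end{itemize}
\end{theorem}

Part (i) adapts known arguments \cite{bros,duo,op}. We include it to show that the exponent in (ii) is optimal.

\begin{proof}
(i) Let $u$ be a solution, and let $u_n=G(T_n(h(u)f))\in\huz$, so that $u_n\uparrow u$. Testing the equation for $u_n$ with $\phi^2/u_n$, where $\phi\in C_c^\infty(\Omega)$, and using Fatou's lemma, we obtain Picone's inequality
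\begin{equation}\label{picone}
\into H(u)\phi^2f\le\into|\nabla\phi|^2\qquad\text{for all }\phi\in\huz .
\end{equation}
Choose $\tau>\frac12$ with $\tau(\gamma-1)m'<1$. Then $\phi=\delta^\tau\in\huz$ and $\into\phi^{1-\gamma}f<\infty$. By H\"older's inequality, \eqref{comparable} and \eqref{picone},
$$\into u^{1-\gamma}f\le\Big(\into u^{-1-\gamma}\phi^2f\Big)^{\frac{\gamma-1}{\gamma+1}}\Big(\into\phi^{1-\gamma}f\Big)^{\frac2{\gamma+1}}<\infty .$$
Testing with $u_n$ now gives $u\in\huz$ and $\into|\nabla u|^2\le\into H(u)u^2f<\infty$. If $v$ is another solution, \eqref{picone} yields $\into H(v)u^2f\le\into H(u)u^2f$, and the same inequality holds with $u$ and $v$ exchanged. Adding them,
$$\into\big(H(v)-H(u)\big)(u^2-v^2)f\le0 .$$
By (H1), $u=v$ a.e.\ on $\{f>0\}$. Hence $u=G(h(u)f)=G(h(v)f)=v$.

\medskip

(ii) Fix $\tau$ with $\frac{2-1/m}{1+\gamma}<\tau<\frac12$, and put $s_k=8^{-k}$ and $y_k=s_k^{1/\tau}$ for $k\ge1$. Let $V_0$ be the piecewise affine function that interpolates $\frac32y^\tau$ at the points $y_k$ and is constant on $[y_1,\infty)$. Set
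$$V(y)=\int V_0(e^ry)\varrho(r)\,dr,$$
where $\varrho$ is a smooth probability density supported in $[-r_0,r_0]$ and $e^{2r_0}=\frac43$. Then $V$ is smooth, concave, constant on $[1,\infty)$, and comparable to $y^\tau$ on $(0,1]$. Moreover $|V''|\le Cy^{\tau-2}$, the function $V''$ vanishes outside the intervals $I_k=[e^{-r_0}y_k,e^{r_0}y_k]$, and $s_k\le V\le2s_k$ on $I_k$.

Given a small $\eta>0$, choose a smooth strictly decreasing $H$ that agrees with $s^{-1-\gamma}$ on $[1,\infty)$ and at each $s_k$, and such that
$$H(4s_k)\ge(1-\eta2^{-k})H(s_k)\qquad\text{for all }k\ge1 .$$
Then $h(s)=sH(s)$ satisfies (H1), (H2) and \eqref{comparable}. Let $F=-V''/h(V)$, let $\Gamma=G(\cdot,0)$, and let $f=F(\Gamma)|\nabla\Gamma|^2$. This function is smooth, vanishes near the origin, and satisfies $0\le f\le C\delta^{\tau(1+\gamma)-2}$. So $f\in L^m(\Omega)$.

For $\lambda\in(1,\frac32]$ we solve $-U''=h(U)F$ backwards from $y=1$, with $U=\lambda V$ on $[1,\infty)$. The quotient $R=U/V$ satisfies
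$$(V^2R')'=|V''|\,U\Big(1-\frac{H(U)}{H(V)}\Big).$$
As long as $1\le R\le2$, the right-hand side lies between $0$ and $C\eta\sum_k2^{-k}y^{2\tau-2}\chi_{I_k}$, with $C$ independent of $\eta$. Since $\tau<\frac12$, we have $\int_0^yV^{-2}\le Cy^{1-2\tau}$ for $y\le1$. Integrating twice,
$$0\le R-\lambda\le C\eta\sum_k2^{-k}\int_{I_k}\frac{dy}{y}\le C\eta .$$
For small $\eta$ it follows that $U$ exists on $(0,\infty)$ and $V<U<2V$. The function $u=U(\Gamma)$ is smooth, solves $-\Delta u=h(u)f$, and tends to zero at $\partial\Omega$, so it is a potential. Finally, $u(0)=\lambda V(1)$, so different values of $\lambda$ give different solutions.
\end{proof}

\section{Infinite energy solutions}\label{sec4}

\subsection{Existence of a solution}

The approximation by restrictions of $\mu_d$ follows \cite{kl}. The change of variable in Step 1 is a variant of one commonly used for nonincreasing $h$; see \cite{hara} and its references.

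\begin{proof}[Proof of Theorem \ref{exi}]
\emph{Step 1: a supersolution.} Consider the potential
$$W=w+G\big(\oh(1+w)\mu_d+h(\infty)\mu_c\big).$$
The function $\Lambda(s)=\int_0^sdr/\oh(r)$ is convex and increasing. Hence
$$\varphi_0(s)=\min\big\{1,\Lambda^{-1}(s/\oh(2))\big\}$$
is concave and nondecreasing, and $\varphi_0(0)=0$. It reaches the value $1$ at $s_1=\oh(2)\Lambda(1)\le1$. Let $\varphi(s)=s+\varphi_0(s)$. We claim that
$$\varphi'(s)\,\oh(1+s)\ge\oh(\varphi(s))\qquad\text{for all }s>0 .$$
For $s\ge s_1$ this is an equality, and for $s<s_1$ it follows from $\varphi_0'=\oh(\varphi_0)/\oh(2)$. We apply Lemma \ref{chainrule} to $\varphi_0$ and use $w\le W$. We find that $z=W+\varphi_0(W)\in\cS$ satisfies
$$Lz\ge\varphi'(W)\,\oh(1+w)\mu_d+h(\infty)\mu_c\ge\oh(z)\mu_d+h(\infty)\mu_c .$$
For every $\vare>0$ we have $z\le\vare+C_\vare W$, so every harmonic minorant of $z$ is at most $\vare$. Thus $z$ is a potential.

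\emph{Step 2: approximation.} Let $\mu_n=\chi_{K_n}\mu_d$ be given by (P3), with $\mu_1\ne0$, and let $P=G(h(\infty)\mu_c)$. The map
$$g\mapsto h\big(P+G(g\mu_n)+\tfrac1n\big)$$
sends $\{g\in L^2(\mu_n):0\le g\le\oh(\frac1n)\}$ into itself. Since $G(x,\cdot)\in L^1(\mu_n)$ for every $x$, it sends weakly convergent sequences in this set to strongly convergent ones. Schauder's theorem gives
$$u_n=P+G(g_n\mu_d),\qquad g_n=\chi_{K_n}h(u_n+\tfrac1n).$$
On $\{z<u_n\}$ we have $g_n\le\oh(z)$, so $u_n\le z$ by Lemma \ref{kato}. Now let $M=\sup G\mu_1$, $c=\min\{1,\inf_{(0,M+1]}h\}>0$ and $\underline u=c\,G\mu_1$. On $\{u_n<\underline u\}$ we have $g_n\mu_d\ge c\mu_1$, so the same lemma gives $\underline u\le u_n$. In particular $g_n\le\oh(\underline u)$, which is locally bounded.

\emph{Step 3: passage to the limit.} Let $\omega_j\subset\subset\Omega$ be domains increasing to $\Omega$. The functions $G(\chi_{\Omega\setminus\omega_j}g_n\mu_d)$ are harmonic in $\omega_j$ and lie between $0$ and $z$. By Harnack's inequality and a diagonal argument, we may assume that for each $j$ they converge in $\omega_j$ to a harmonic function $\psi_j$. We may also assume that $g_n\to g$ $*$-weakly in $L^\infty(\omega_j,\mu_d)$ for each $j$. Since $G(\chi_{\omega_j}\mu_d)$ is finite q.e., $u_n$ converges q.e.\ to a function $u$, and
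$$u=P+G(\chi_{\omega_j}g\mu_d)+\psi_j\qquad\text{q.e. in }\omega_j .$$
The convergence holds $\mu_d$-a.e., so $g=h(u)$. The functions $\psi_j$ decrease to a nonnegative harmonic minorant of $z$, which must be zero. Hence $u=P+G(h(u)\mu_d)$ q.e., and the right-hand side is a solution.

\emph{Step 4: the remaining statements.} If $G\mu\not\equiv\infty$, then \eqref{comp} holds with $w=0$. If $\oh\le Ch$ on $[1,\infty)$, then \eqref{h0} gives $\oh(1+s)\le C'h(s)$ for all $s>0$. So any solution can be taken as $w$.
\end{proof}

\subsection{Uniqueness of solutions}

\begin{proof}[Proof of Theorem \ref{uni}: sufficiency]
Let $u$ and $v$ be solutions, and let $\vare>0$. By (H3), alternative (a) of Lemma \ref{dich} holds. We apply Lemma \ref{chainrule} to the concave nondecreasing function $\varphi(s)-s$. It shows that $z=\varphi(v)\in\cS$ and
$$Lz\ge\varphi'(v)h(v)\mu_d+h(\infty)\mu_c\ge h(z)\mu_d+h(\infty)\mu_c .$$
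The advantage of $z$ over $v$ is that $z\ge\varphi(0)>0$. Fix $\lambda>1$. By \eqref{unif}, Lemma \ref{power} applies with $I=[\varphi(0),\infty)$. Thus on $\{\lambda z<u<\infty\}$ we have
$$u^{\kappa-1}(Lu)_d=u^{\kappa-1}h(u)\mu_d\le z^{\kappa-1}h(z)\mu_d\le(\lambda z)^{\kappa-1}\big(L(\lambda z)\big)_d .$$
Also $(Lu)_c\le(L(\lambda z))_c$. Lemma \ref{kato} gives
$$u\le\lambda z\le\lambda\big((1+2\vare)v+\vare\big).$$
Letting $\lambda\to1$ and $\vare\to0$ we get $u\le v$, and by symmetry $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uni}: necessity]
In each case we construct two profiles and apply Lemma \ref{profile}.

\emph{Case 1: {\rm(H1)} fails.} The function $H$ is continuous and positive, and it tends to zero at infinity. If it were injective, it would be strictly decreasing. So $H(a)=H(b)$ for some $a\ne b$. Take the single point $y_1=1$ and $m_1=1/H(a)$. Then $aT_1$ and $bT_1$ are profiles, and $G\mu$ is bounded.

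\emph{Case 2: {\rm(H1)} holds and {\rm(H2)} fails.} There are $t>1$ and $s_k\to\infty$ such that $\vare_k=1-H(ts_k)/H(s_k)\to0$. Passing to a subsequence, we assume that
$$s_{k+1}\ge4s_k,\qquad\sum_{k\ge1}\vare_k\le\frac{t-1}{4t}.$$
Set $y_0=s_0=0$. Define $y_k$ and $V$ by requiring that $V(y_k)=s_k$ and that $V$ have slope $2^{-k}$ on $(y_k,y_{k+1})$. Then $V$ is a profile for $m_k=2^{-k}/h(s_k)$.

Let $U(y)=\frac{1+t}2y$ on $[0,y_1]$, and continue $U$ by letting its slope drop by $h(U(y_k))m_k$ at each $y_k$. Put $r_k=U(y_k)/s_k$, and let $J_k$ be the constant value of $U'V-UV'$ on $(y_k,y_{k+1})$. Then $J_0=0$ and, for $k\ge1$,
$$J_k-J_{k-1}=2^{-k}E(r_ks_k,s_k),\qquad r_{k+1}-r_k=2^kJ_k\Big(\frac1{s_k}-\frac1{s_{k+1}}\Big).$$
If $1<r_j\le t$ for all $j\le k$, then $0<E(r_js_j,s_j)\le ts_j\vare_j$ for these $j$. Therefore
$$0\le r_{k+1}-r_k\le t\sum_{j\le k}2^{k-j}\frac{s_j}{s_k}\vare_j\le t\sum_{j\le k}2^{j-k}\vare_j .$$
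The sum over $k$ of the right-hand side is at most $\frac{t-1}2$. By induction, $\frac{1+t}2\le r_k\le t$ for all $k$. So $U$ is well defined and concave, and $V<U\le tV$ on $(0,\infty)$. In particular $U'(\infty)=0$, and $U$ is a second profile.

\emph{Case 3: {\rm(H1)} and {\rm(H2)} hold and {\rm(H3)} fails.} Let $(a_k,b_k)$ be a chain, and choose $\vare$ with $(1+2\vare)b_1+\vare<a_1$. We first show that alternative (a) of Lemma \ref{dich} is impossible. Suppose that $\varphi$ exists, and put $M_k=a_k/\varphi(b_k)$, so that $M_1>1$. If $M_k\ge1$, then (H1) gives
$$h(a_k)\le M_kh(\varphi(b_k))\le M_k\varphi'(b_k)h(b_k).$$
By \eqref{chain} and concavity,
$$a_{k+1}\ge M_k\big(\varphi(b_k)+\varphi'(b_k)(b_{k+1}-b_k)\big)\ge M_k\varphi(b_{k+1}).$$
Hence $M_k\ge1$ for all $k$. Then $a_k\ge\varphi(0)>0$, contradicting $a_k\to0$.

So (b) holds, and from now on $(a_k,b_k)$ denotes the chain given there. Define
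$$q_0=0,\qquad q_1=1,\qquad q_k=q_{k-1}\frac{g_k-p_{k-1}}{g_k-p_k}\quad\text{for }k\ge2 .$$
The sequence $q_k$ is strictly increasing and, with the convention $p_0q_0=0$,
\begin{equation}\label{slopes}
p_kq_k-p_{k-1}q_{k-1}=g_k(q_k-q_{k-1})\qquad\text{for all }k\ge1 .
\end{equation}
Set
$$y_k=\sum_{j\ge k}\frac{b_j-b_{j+1}}{q_j}\le b_k,\qquad m_k=\frac{q_k-q_{k-1}}{h(b_k)} .$$
Let $V$ and $U$ be the piecewise affine functions with $V(y_k)=b_k$ and $U(y_k)=a_k$ that are constant on $[y_1,\infty)$. They tend to zero at the origin, and their slopes on $(y_{k+1},y_k)$ are $q_k$ and $p_kq_k$ respectively. By \eqref{slopes} both are profiles, and $U(y_1)>V(y_1)$. Finally, $\sum_kh(b_k)m_ky_k=V(y_1)=b_1$. By \eqref{h0}, $\sum_km_ky_k<\infty$, so $G\mu$ is bounded.
\end{proof}

\subsection{The integral condition}

\begin{proof}[Proof of Theorem \ref{test}]
The minimum in \eqref{integral} is $e_t(s)=\min_{s\le\sigma\le1}E(t\sigma,\sigma)$. In terms of $r_k=a_k/b_k$, the second inequality in \eqref{chain} reads
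\begin{equation}\label{ratio}
r_{k+1}\ge r_k+E(a_k,b_k)\Big(\frac1{b_{k+1}}-\frac1{b_k}\Big).
\end{equation}

Suppose that the integral is finite for some $t>1$. Then $e_t(0^+)=0$. For large $k$, let $b_k$ be the largest $s\le1$ with $E(ts,s)=2^{-k}$. These points decrease strictly to zero, and $e_t\ge2^{-k-1}$ on $[b_{k+1},b_k]$. Hence, for some $k_0$,
$$\sum_{k\ge k_0}2^{-k}\Big(\frac1{b_{k+1}}-\frac1{b_k}\Big)\le\frac{t-1}2 .$$
Put $r_{k_0}=\frac{1+t}2$, $r_{k+1}=r_k+2^{-k}(b_{k+1}^{-1}-b_k^{-1})$ and $a_k=r_kb_k$. Then $1<r_k\le t$, so $E(a_k,b_k)\le2^{-k}$ and \eqref{ratio} holds. After a shift of the index, this is a chain.

Conversely, assume \eqref{integral} and suppose that a chain exists. By \eqref{ratio}, $r_k$ is increasing. With $t=r_1$, we have $E(a_k,b_k)\ge e_t(s)$ whenever $s\le b_k\le1$. So \eqref{ratio} and \eqref{integral} force $r_k\to\infty$. By \eqref{index}, Lemma \ref{power} applies on some interval $(0,s_0]$. Together with \eqref{chain}, it gives
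$$a_k^{\kappa-1}(a_k-a_{k+1})\le b_k^{\kappa-1}(b_k-b_{k+1})\qquad\text{for large }k .$$
By \eqref{theta} and the convexity of $\Theta$, we obtain $\Theta(a_{k+1},b_{k+1})\ge\Theta(a_k,b_k)>0$ for large $k$. This contradicts $\Theta(a_k,b_k)\le a_k\to0$.
\end{proof}

\section{Further remarks, extensions and open problems}\label{sec5}

We first record a sufficient condition that is easy to check. It holds for every nonincreasing $h$, so it includes the uniqueness theorem of \cite{op}.

\begin{corollary}\label{easy}
Assume that $\sup_{s>0}h(ts)/h(s)<t$ for every $t>1$. Then \eqref{pb} has exactly one solution for every $\mu$ with $G\mu\not\equiv\infty$.
\end{corollary}

\begin{proof}
Conditions (H1), (H2) and \eqref{index} are immediate, and the integrand in \eqref{integral} is at least $c/s$. Apply Theorems \ref{exi}, \ref{uni} and \ref{test}.
\end{proof}

In particular, suppose that $h(ts)/h(s)$ has, for each $t>1$, a limit not exceeding $1$ both as $s\to0$ and as $s\to\infty$. This holds if $h$ is asymptotic to a nonpositive power at each end. Then (H1) alone is necessary and sufficient for uniqueness.

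\begin{example}
Let $h(s)=s^{-\gamma}(2+\sin(\omega\log s))$ with $\gamma,\omega>0$. The maximum of $\cos\theta/(2+\sin\theta)$ is $1/\sqrt3$. So $h$ is nonincreasing only for $\omega\le\sqrt3\,\gamma$, while (H1) holds exactly for $\omega\le\sqrt3\,(1+\gamma)$. Since $h(ts)/h(s)$ is periodic in $\log s$, (H1) implies the assumption of Corollary \ref{easy}. Thus uniqueness holds for all data if and only if $\omega\le\sqrt3\,(1+\gamma)$.
\end{example}

Lemma \ref{kato} also applies to right-hand sides that are unbounded at infinity, vanish somewhere, or depend on $x$.

\begin{corollary}\label{sublinear}
Let $\sigma$ be a diffuse measure and $\nu$ any measure. Let $F:\Omega\times(0,\infty)\to[0,\infty)$ be a Borel function such that $s^{-q}F(x,s)$ is nonincreasing in $s$, for some $q<1$. Then at most one positive potential satisfies $Lu=F(x,u)\sigma+\nu$.
\end{corollary}

\begin{proof}
If $0<\kappa<\min\{\frac12,1-q\}$, both $s^{\kappa-1}F(x,s)$ and $s^{\kappa-1}$ are nonincreasing. So any two solutions satisfy the assumptions of Lemma \ref{kato}, in either order.
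\end{proof}

For $F(x,s)=s^q$ and operators of second order, this removes the quasi-metric assumption from the uniqueness statement of \cite{ver}. For $F(x,s)=f(x)s^{-\gamma}+g(x)s^q$ with $q<1$, it removes the finite energy assumption from the result of \cite{duo} for the Laplacian.

\begin{remark}
Theorem \ref{uni} characterizes uniqueness over all locally finite measures. By its last statement, when (H2) holds it also characterizes uniqueness over the measures with $G\mu\not\equiv\infty$. On a smaller class of data, (H1)--(H3) remain sufficient but need not be necessary, as Theorem \ref{threshold}(i) illustrates. We do not know the exact condition for the class of bounded measures, and we have not treated the case $\gamma=3-\frac2m$ of Theorem \ref{threshold}. The proof of Lemma \ref{kato} uses the linearity of $L$, so the corresponding question for the $p$-Laplacian is also left open here.
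\end{remark}

\section{Appendix}

\subsection{Proof of Proposition \ref{equiv}}

Let $L^*$ be the transposed operator, and let $\xi\in C^1(\overline\Omega)$ solve $L^*\xi=1$ with $\xi=0$ on $\partial\Omega$. By Hopf's lemma, $c\delta\le\xi\le C_0\delta$, $|\nabla\xi|\ge c$ near $\partial\Omega$, and $G(x,\cdot)\ge c(x)\delta$ with $c(x)>0$. Since $\into G\nu=\into\xi\,d\nu$, the first statement follows, and all potentials are integrable.

Let $u=G\nu$ be a potential, and put $\Phi_\vare(s)=\int_0^s(C_0\vare-r)^+dr$. For small $\vare$,
$$L^*\Phi_\vare(\xi)=\Phi_\vare'(\xi)+\chi_{\{\xi<C_0\vare\}}A\nabla\xi\cdot\nabla\xi\ge c\,\chi_{\Omega_\vare}.$$
By Fubini's theorem and dominated convergence,
$$\frac1\vare\int_{\Omega_\vare}u\le\frac C\vare\into\Phi_\vare(\xi)\,d\nu\le C\into\min(\delta,\vare)\,d\nu\to0 .$$
Together with (P1) and (P2), this shows that our solutions have the listed properties.

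Conversely, let $u$ have these properties, and let $\nu=Lu$. By \cite[Lemma 4.2]{op} and the first step in the proof of \cite[Theorem 2.4]{op}, we have $\into\delta\,d\nu<\infty$ and $\into uL^*\phi=\into\phi\,d\nu$ for every $\phi\in C^1(\overline\Omega)$ that vanishes on $\partial\Omega$ and has $L^*\phi\in L^\infty(\Omega)$. Those arguments use only that $\nu\ge0$ and the listed properties of $u$. Since $L^*\phi$ can be any bounded function, Fubini's theorem gives $u=G\nu$ a.e. \qed

\subsection{Proof of Lemma \ref{martin}}

The lemma belongs to classical Martin theory, and we give a direct argument. Fix $x_0\in\Omega$. The positive harmonic functions equal to $1$ at $x_0$ form a convex set, which is compact for locally uniform convergence. Let $\rho$ be an extreme point. Then every harmonic function between $0$ and $\rho$ is a multiple of $\rho$. It suffices to show that $\rho$ is unbounded, because the greatest harmonic minorant of $T_y(\rho)$ is a bounded multiple of $\rho$.

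Suppose that $\rho$ is bounded, and rescale it so that $\rho\le1$. Points have zero capacity. So for each $x\in\overline\Omega$ there is $\phi_x\in C_c^\infty(\rn)$ with $0\le\phi_x\le1$, $\phi_x=1$ near $x$, and arbitrarily small $H^1$ norm. Let $\psi_x$ be the harmonic function with $\psi_x-\phi_x\in\huz$. Then $0\le\psi_x\le1$, and we can choose $\phi_x$ so that $\psi_x(x_0)<\rho(x_0)$.

The greatest harmonic minorant of $\min(\rho,1-\psi_x)$ has the form $c_x\rho$. Since $\rho-\psi_x$ is a harmonic minorant that is positive at $x_0$, we have $c_x>0$. Choose $x_1,\dots,x_n$ so that $\min_i(1-\phi_{x_i})=0$ on $\overline\Omega$. Then $z=\min_i(1-\psi_{x_i})$ belongs to $\cS\cap\huz$, so it is a potential. But $z\ge(\min_ic_{x_i})\rho$, a contradiction. \qed

\end{document}
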